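\documentclass[a4paper,12pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\newcommand{\odd}{\mathit{odd}}
\newcommand{\A}{\mathcal A}
\newcommand{\bs}{\backslash}

\begin{document}

\title{\bf Tight bounds on the size of matchings in 1-planar graphs with high minimum degree or connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is 1-planar if it has a drawing with at most one crossing on each edge. Huang, Ouyang and Dong proved that 1-planar graphs with minimum degree 6 and $n\ge 36$ vertices have matchings of size at least $\frac{3n+4}{7}$. We settle the last remaining value of the minimum degree: every 1-planar graph with minimum degree 7 and $n\ge 276$ vertices has a matching of size at least $\frac{11n+12}{23}$. This bound is tight, and it confirms a conjecture of Biedl and Wittnebel. We also show that every 6-connected 1-planar graph has a matching of size $\lfloor n/2\rfloor$, that the tight bound for 5-connected 1-planar graphs is $\frac{3n+8}{7}$, and that the bound for minimum degree 6 holds for all $n\ge 14$, which is best possible.
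\end{abstract}

\section{Introduction}

A {\it drawing} of a graph represents its vertices by distinct points of the sphere and its edges by simple arcs between their ends. As usual, we require that adjacent edges do not cross and that no three edges cross at one point. A drawing with at most one crossing on each edge is {\it 1-planar}, and so is a graph which has such a drawing. A simple 1-planar graph on $n\ge 3$ vertices has at most $4n-8$ edges \cite{PT}, so its minimum degree is at most 7.

A {\it matching} is a set of pairwise non-adjacent edges. We write $\nu(G)$ for the largest size of a matching of $G$, and $\nu_{n,\delta}$ for the minimum of $\nu(G)$ over all simple 1-planar graphs of order $n$ and minimum degree $\delta$. Nishizeki and Baybars \cite{NB} bounded $\nu(G)$ for planar graphs in terms of the minimum degree and the connectivity. For 1-planar graphs, Biedl and Wittnebel \cite{BW} obtained the tight bounds $\frac{n+12}{7}$, $\frac{n+4}{3}$ and $\frac{2n+3}{5}$ for $\delta=3,4,5$ and large $n$. The case $\delta=6$ was solved by Huang, Ouyang and Dong.

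\begin{theo}[\cite{HOD}]\label{thHOD}
If $G$ is a simple 1-planar graph with minimum degree 6 and $n\ge 36$ vertices, then $\nu(G)\ge \frac{3n+4}{7}$.
\end{theo}

For $\delta=7$, Biedl determined the smallest possible order.

\begin{theo}[\cite{B7}]\label{th24}
A simple 1-planar graph with minimum degree 7 has at least 24 vertices, and there is such a graph with exactly 24 vertices.
\end{theo}

Gluing copies of the 24-vertex graph at one vertex gives $\nu_{n,7}\le\frac{11n+12}{23}$ for infinitely many $n$ \cite{B7,BW}. The question whether this is the truth was raised in \cite{B7,BW}, and it is Conjecture 2 in \cite{HOD}.

\begin{conj}\label{con}
For all sufficiently large $n$, $\nu_{n,7}\ge \frac{11n+12}{23}$.
\end{conj}

Our main result proves this conjecture. Here $\odd(G)$ is the number of components of $G$ of odd order.

\begin{theo}\label{th7}
Every simple 1-planar graph $G$ with minimum degree 7 and $n$ vertices satisfies
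\[
\nu(G)\ge \min\Big\{\frac{n-\odd(G)}{2},\ \frac{11n+12}{23}\Big\}.
\]
In particular, $\nu(G)\ge\frac{11n+12}{23}$ if $n\ge 276$, or if $G$ is connected and $n\ge 46$. Moreover, $\nu_{n,7}=\lceil\frac{11n+12}{23}\rceil$ for every $n\ge 529$.
\end{theo}

The same method applies to highly connected graphs. There are 5-connected 1-planar graphs with $\nu(G)<\lfloor n/2\rfloor$ \cite{B5,FH}, and even with $\nu(G)\le \frac n2-\frac38\sqrt n$ (a result of Huang, see \cite[Section 5]{HOD}). Problem 1 in \cite{HOD} asks whether $\nu(G)\ge\frac n2-O(\sqrt n)$ in the 5-connected case. It also asks, as did Biedl and Wittnebel \cite{BW}, whether $\nu(G)=\lfloor n/2\rfloor$ in the 6-connected case. Zhang, Huang and Ouyang \cite{ZHO} recently proved the latter for graphs with a 1-planar drawing in which the four end vertices at every crossing span a 4-cycle. We answer both questions, with no condition on the drawing.

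\begin{theo}\label{thcon}
Let $G$ be a simple 1-planar graph with $n$ vertices.
\begin{enumerate}
\item[(a)] If $G$ is 6-connected, then $G\bs S$ has at most $|S|-2$ components for every vertex cut $S$, and $\nu(G)=\lfloor n/2\rfloor$.
\item[(b)] If $G$ is 5-connected and $n\ge 22$, then $\nu(G)\ge \frac{3n+8}{7}$. Equality holds for infinitely many such graphs.
\end{enumerate}
\end{theo}

Finally, a short argument extends Theorem \ref{thHOD} to its full range.

\begin{theo}\label{th6}
Every simple 1-planar graph $G$ with minimum degree 6 and $n$ vertices satisfies $\nu(G)\ge\min\{\lfloor\frac n2\rfloor,\frac{3n+4}{7}\}$. Moreover, $\nu_{n,6}=\lceil\frac{3n+4}{7}\rceil$ for every $n\ge 14$, while $\nu_{13,6}<\frac{3\cdot 13+4}{7}$.
\end{theo}

As in \cite{NB,BW,HOD}, we use the Tutte--Berge formula and count the edges of an auxiliary graph. The device of adding edges alongside a crossing comes from \cite{BW}, and the triangulation of a drawing follows \cite{B7}. For $\delta=7$ one has to control components with up to 21 vertices, and we use two further ideas for this. First, we put a spherical metric on a drawing and apply the isoperimetric inequality of Bol and Alexandrov. (See \cite{ABH} for a related inequality for triangulations with inner degrees at least 6.) Second, we cut the components at the points where they cross each other, and contract the resulting pieces.

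Section \ref{sec2} fixes the notation and Section \ref{sec3} collects some lemmas. Theorem \ref{th7} is proved in Section \ref{sec4}, and Theorems \ref{thcon} and \ref{th6} in Section \ref{sec5}. Section \ref{sec6} lists some open problems.

\section{Terminology and notation}\label{sec2}

Graphs are simple, except for some auxiliary multigraphs. For $S\subseteq V(G)$, the graph $G\bs S$ is obtained by deleting $S$. For a component $A$ of $G\bs S$, we write $|A|$ for its order and $N(A)$ for the set of its neighbors in $S$. To {\it glue} disjoint graphs at a vertex is to choose one vertex in each of them and identify the chosen vertices. This preserves 1-planarity.

An edge is {\it clean} in a drawing $D$ if it is not crossed. The {\it associated plane graph} $D^\times$ has a new vertex of degree four at each crossing of $D$. If $D$ is 1-planar, no two crossings are adjacent in $D^\times$.

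A {\it patch} is a simple graph with a 1-planar drawing in a closed disc such that
\begin{itemize}
\item the drawing meets the boundary circle only in a set of pairwise non-adjacent vertices, called {\it boundary vertices};
\item there is at least one other vertex, and each of these {\it inner vertices} has degree at least 7.
\end{itemize}
A boundary vertex is {\it loose} if it has degree one and its edge is clean.

\section{Preliminary results}\label{sec3}

\begin{lemma}[Tutte--Berge \cite{Be}]\label{TB}
For every graph $G$ of order $n$,
\[
n-2\nu(G)=\max_{S\subseteq V(G)}\big(\odd(G\bs S)-|S|\big).
\]
\end{lemma}

The next lemma is a case of Alexandrov's isoperimetric inequality $L^2\ge 2(2\pi-\omega_K^+)F-KF^2$ for a disc, in which $\omega_K^+$ is the positive part of the curvature in excess of $K$. We take $K=1$, so that $\omega_K^+=0$ under our hypothesis. The smooth version is due to Bol \cite{Bol}. See also \cite{BC} for another proof.

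\begin{lemma}[{Alexandrov, see \cite[Section 2.2]{BZ}}]\label{iso}
Suppose that a closed disc is obtained by gluing finitely many geodesic triangles of the unit sphere along sides of equal length, and that the total angle at each interior vertex is at least $2\pi$. Then its perimeter $L$ and its area $F$ satisfy $L^2\ge F(4\pi-F)$.
\end{lemma}

In the following lemma, a face is {\it false} if there is a crossing on its boundary, and {\it true} otherwise.

\begin{lemma}\label{tri}
Let $D$ be either a 1-planar drawing of a simple graph of order $n\ge3$ on the sphere, or a patch with $k$ inner and $\ell\ge 2$ boundary vertices to which the $\ell$ boundary arcs have been added as edges. Then clean edges, possibly loops or parallel edges, can be added to $D$ so that every face of $D^\times$ is an open disc with a boundary walk of length 3. If there are then $t$ true faces and $q$ crossings, the following hold.
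\begin{enumerate}
\item[(a)] Each false face has exactly one crossing on its boundary, and there are $4q$ false faces.
\item[(b)] At each vertex not on the boundary circle, the number of angles in false faces is twice the number of crossed edges.
\item[(c)] On the sphere, $t+2q=2n-4$ and $D$ has $3n-6+q$ edges. In the patch, $t+2q=2k+\ell-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First add clean edges between different components until $D^\times$ is connected. Now $D^\times$ is simple, apart from the two boundary arcs when $\ell=2$, and these do not bound a face of the disc. So every face is an open disc of length at least 3. Two crossings are never consecutive on a boundary walk. Hence a walk of length at least 4 has two non-consecutive positions which are not crossings. Joining them inside the face splits it into two shorter faces of length at least 3. We repeat this until all faces have length 3.

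Part (a) holds because crossings are non-adjacent. A crossed edge has a false face on either side, and in a false face each angle at an original vertex is bounded by exactly one crossed edge. This gives (b). Deleting one edge at each crossing leaves a triangulation with $t+2q$ faces, and (c) follows from Euler's formula.
\end{proof}

\begin{lemma}\label{nine}
A simple 1-planar graph of odd order and minimum degree at least 6 has at least 11 vertices.
\end{lemma}

\begin{proof}
The order is not 7, since $K_7$ has more than 20 edges. Suppose that it is 9, and apply Lemma \ref{tri}. Then $t+2q=14$ and $21+q\ge 27$, so $q\in\{6,7\}$.

If $q=7$, then $t=0$. The 14 clean edges form a plane multigraph whose faces are discs of length 4, so it is bipartite. By Lemma \ref{tri}(b) its minimum degree is at least 3. Its larger side has at least 5 vertices, so it has at least 15 edges, a contradiction.

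If $q=6$, then no edge was added, the graph is 6-regular, and $t=2$. By Lemma \ref{tri}(b) every vertex has an even number of angles in true faces. So the two true faces have the same vertices, and by simplicity the same edges. They then cover the sphere, which is impossible.
\end{proof}

\section{The proof of Theorem \ref{th7}}\label{sec4}

The lower bound will follow from this proposition.

\begin{prop}\label{main}
Let $G$ be a simple 1-planar graph with minimum degree 7, let $\emptyset\ne S\subseteq V(G)$, and let $\A$ be a family of odd components of $G\bs S$, each with at most 21 vertices. Then
\begin{equation}\label{star}
\sum_{A\in\A}(23-|A|)\le 24(|S|-1). \tag{$*$}
\end{equation}
\end{prop}

In Subsection \ref{sec41} we show that a patch with few boundary vertices has many inner vertices. In Subsection \ref{sec42} we cut the components into pieces and form a plane graph $\Gamma$ from them. Subsection \ref{sec43} combines the two to prove (\ref{star}) and Theorem \ref{th7}.

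\subsection{Patches with few boundary vertices}\label{sec41}

\begin{prop}\label{patch}
A patch with $\ell\le 6$ boundary vertices has at least $k_\ell$ inner vertices, where
\[
k_0=k_1=k_2=22,\quad k_3=21,\quad k_4=20,\quad k_5=18,\quad k_6=17.
\]
\end{prop}

\begin{proof}
Let $k$ be the number of inner vertices. By adding isolated boundary vertices we may assume $\ell\ge 2$. An inner vertex has 7 distinct neighbors, so $k+\ell\ge 8$. Triangulate the patch by Lemma \ref{tri}.

We use the faces of the rhombicuboctahedron, projected onto the unit sphere. Lengths, angles and areas are all multiplied by $180/\pi$, so that the sphere has area 720. Put $\tau=(2-\sqrt2)/4$ and define $\sigma$ by $\tan^2(\sigma/2)=\tau$. The angle $\theta$ of a regular spherical $r$-gon with side $\sigma$ satisfies $\cos(\sigma/2)\sin(\theta/2)=\cos(180/r)$. So the angle $\gamma$ of the regular triangle and the angle $\beta$ of the regular quadrilateral are given by
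\[
\cos\gamma=\frac{1-\tau}{2},\qquad \cos\beta=-\tau .
\]
Numerically, $\sigma=41.88\ldots$, $\gamma=64.736\ldots$ and $\beta=98.421\ldots$. Since
\[
\cos3\beta=3\tau-4\tau^3=\frac{2+\sqrt2}{8}=\cos\gamma,
\]
we have exactly $3\beta+\gamma=360$. The triangle has area $3\gamma-180$, and the quadrilateral has area $4\beta-360$, where
\begin{equation}\label{areas}
14.2<3\gamma-180<\tfrac12(4\beta-360)<16.85 .
\end{equation}

Give each true face the metric of the regular triangle. The diagonals cut the regular quadrilateral into four congruent triangles with angles $90,\beta/2,\beta/2$. Give each false face the metric of such a triangle, with the right angle at the crossing. The side lengths agree: each clean edge has length $\sigma$, and each half of a crossed edge has the length of half a diagonal.

The total angle at a crossing is 360. At an inner vertex each angle is $\gamma$ or $\beta/2$, and $\gamma>\beta/2$. If the degree is at least 8, the total angle is at least $4\beta>360$. If the degree is 7, then by Lemma \ref{tri}(b) at most six of the angles equal $\beta/2$, and the total is at least $3\beta+\gamma=360$. Thus Lemma \ref{iso} applies. The perimeter is $\ell\sigma<42\ell$, so the area $F$ satisfies $(42\ell)^2>F(720-F)$, that is,
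\begin{equation}\label{quad}
(F-360)^2>360^2-(42\ell)^2 .
\end{equation}
On the other hand, $F=t(3\gamma-180)+q(4\beta-360)$. By (\ref{areas}) and Lemma \ref{tri}(c),
\begin{equation}\label{F}
14.2\,(2k+\ell-2)<F<16.85\,(2k+\ell-2).
\end{equation}
As $\ell\le 6$, (\ref{quad}) gives $|F-360|>257$. As $k+\ell\ge8$, we have $2k+\ell-2\ge 8$, and so $F>113$ by (\ref{F}). Hence $F>360$, and (\ref{quad}) and (\ref{F}) give the following bounds.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$\ell$ & 2&3&4&5&6\\
\midrule
$F>$ & 710&697&678&652&617\\
$2k+\ell-2>$ & 42.1&41.3&40.2&38.6&36.6\\
$k\ge$ & 22&21&20&18&17\\
\bottomrule
\end{tabular}
\end{center}
This proves the proposition.
\end{proof}

\begin{lemma}\label{loose}
If a patch has at most four boundary vertices, and at most one of them is not loose, then it has at least 22 inner vertices.
\end{lemma}

\begin{proof}
By Proposition \ref{patch} we may assume that there are $\ell\in\{3,4\}$ boundary vertices and $k\ge 20$ inner vertices. Choose $\ell-1$ loose vertices; they are consecutive on the circle. If their neighbors are distinct, identify them along the circle. This gives a patch with two boundary vertices, so $k\ge22$.

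Otherwise two loose vertices $y,y'$ have the same neighbor $v$. Delete $y'$, contract the clean edge $vy$ onto $y$, and delete any edges between boundary vertices. This gives a patch with at most three boundary vertices and $k-1$ inner vertices, so $k-1\ge 21$.
\end{proof}

\subsection{Forming a plane graph $\Gamma$ from the components}\label{sec42}

In this subsection $G$ is any simple graph with a 1-planar drawing, $S\subseteq V(G)$, and $\A$ is a nonempty family of components of $G\bs S$. An edge {\it belongs to} $A\in\A$ if it has an end in $A$. Let $Q$ be the part of the drawing formed by $S$, the members of $\A$, and the edges belonging to them.

A crossing of $Q$ is {\it mixed} if its two edges belong to different members of $\A$. Let $X$ be the set of mixed crossings. The components of $Q^\times\bs(S\cup X)$ are called {\it pieces}. Let $V_P$ be the set of vertices of $G$ in a piece $P$. This set is nonempty and lies in a single member $A$ of $\A$, and we call $P$ a piece of $A$. The sets $V_P$ of the pieces of $A$ partition $V(A)$.

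An edge of $Q^\times$ at a mixed crossing $x$ is a {\it tail} if its other end is in $S$. Otherwise it is a {\it stub} of the piece containing its other end. A stub is {\it external} if the edge opposite to it at $x$ is a tail, and {\it internal} otherwise. It is {\it flanked} if it is next to a tail in the cyclic order at $x$. Every edge of $Q$ has an end outside $S$, so a mixed crossing is of one of three types.
\begin{itemize}
\item[] {\it Type 1}: two consecutive tails and two external flanked stubs.
\item[] {\it Type 2}: one tail, one external unflanked stub and two internal flanked stubs.
\item[] {\it Type 3}: four internal unflanked stubs.
\end{itemize}
We obtain a plane multigraph $\Gamma$ from $Q^\times$ in three steps.
\begin{itemize}
\item[] {\bf Step 1.} For each flanked stub $yx$, with the tail $xs$ next to it, add an edge $ys$ running closely along $yxs$. It is next to the stub in the cyclic order at $y$.
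\item[] {\bf Step 2.} Contract each piece to a single vertex. Delete all loops and all isolated vertices of $S$.
\item[] {\bf Step 3.} While the whole boundary of some face consists of two parallel edges, merge these two edges into one.
\end{itemize}
Stubs and tails are never merged. Indeed, consecutive stubs at a mixed crossing lead to different members of $\A$, and consecutive tails lead to different vertices of $S$.

An edge of $\Gamma$ between a piece and $S$ is a {\it link}. The {\it ports} of a piece $P$ are the edges of $\Gamma$ at $P$, that is, its links and its stubs. We regard links as external ports. Let $\ell(P)$, $e(P)$ and $c(P)$ be the numbers of ports, external ports and links of $P$, respectively.

\begin{lemma}\label{ports}
Let $P$ be a piece.
\begin{enumerate}
\item[(a)] $P$ has at most $2c(P)$ flanked stubs.
\item[(b)] In $G$, the set $V_P$ has at most $e(P)$ neighbors in $S$, and at most $\ell(P)$ neighbors outside $V_P$ altogether.
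\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Step 1, every flanked stub is next to a link in the cyclic order at $P$ in $\Gamma$. A link is next to at most two other ports.

(b) Let $vu$ be an edge of $G$ with $v\in V_P$ and $u\notin V_P$. If it has no mixed crossing, then $u\in S$ and a link joins $P$ to $u$. Otherwise it begins with a stub of $P$, which is external if $u\in S$. In both cases the port determines $u$.
\end{proof}

Fix a real number $\lambda$. We give each port a charge as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
link & \multicolumn{2}{c}{external stub} & \multicolumn{2}{c}{internal stub}\\
 & flanked & unflanked & flanked & unflanked\\
\midrule
$12$ & $6$ & $12-2\lambda$ & $\lambda$ & $6$\\
\bottomrule
\end{tabular}
\end{center}
Let $h(P)$ be the total charge of the ports of $P$. For $A\in\A$ put
\[
w(A)=\sum_{P\text{ a piece of }A}\big(h(P)-24\big).
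\]

\begin{prop}\label{euler}
If every piece has at least two ports, then $\sum_{A\in\A}w(A)\le 24|S|-48$.
\end{prop}

\begin{proof}
Let $p$ be the number of pieces, $c$ the number of links, and $x_i$ the number of mixed crossings of type $i$. Then $\Gamma$ has at most $p+|S|+|X|$ vertices and exactly $c+4|X|$ edges. It has no loop, no isolated vertex and no component consisting of a single edge. So by Step 3 every face has total boundary length at least 3.

The set of pieces, the set $S$ and the set $X$ are each independent in $\Gamma$. A face of length 3 therefore has one vertex from each, and it occupies an angle between a stub and a tail at a mixed crossing. There are $2x_1+2x_2$ such angles. If $\Gamma$ has $f$ faces, it follows that $2|E(\Gamma)|\ge 4f-2x_1-2x_2$. Together with $|V(\Gamma)|-|E(\Gamma)|+f\ge2$, this gives
\[
|E(\Gamma)|\le 2|V(\Gamma)|-4+x_1+x_2 .
\]
Substituting the numbers of edges and vertices, we get
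\[
c+x_1+x_2+2x_3\le 2p+2|S|-4 .
\]
The stubs at a crossing of type 1, 2, 3 have total charge 12, 12, 24, respectively. So the total charge of all ports is 12 times the left side, and the result follows.
\end{proof}

\begin{lemma}\label{charge}
Let $\lambda=2$. For every piece $P$, the charge $h(P)$ is an even integer, and
\[
h(P)\ge \tfrac{16}{3}\,\ell(P),\qquad h(P)\ge 4\ell(P)+4e(P).
\]
\end{lemma}

\begin{proof}
All charges are even. By Lemma \ref{ports}(a), the ports of $P$ can be divided into groups, each being either one unflanked stub, or one link with at most two flanked stubs. A link has charge 12, a flanked stub at least 2, and an unflanked stub at least 6. So the average in each group is at least $16/3$. If 4 is subtracted from every external port, these three numbers become 8, 2 and 4, and the average in each group is at least 4.
\end{proof}

\begin{lemma}\label{piecepatch}
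Suppose that $G$ has minimum degree 7, and that $S\cup X$ lies in a single face of the plane graph formed by a piece $P$. Then there is a patch with $|V_P|$ inner vertices and $\ell(P)$ boundary vertices, of which at most $c(P)$ are not loose.
\end{lemma}

\begin{proof}
Take a thin closed neighborhood of $P$ and fill in all faces of $P$ except the one containing $S\cup X$. The result is a closed disc. After Step 1, each edge leaving $P$ meets its boundary circle once. These edges occur on the circle in the cyclic order that they have at $P$ after Step 2, and those which are merged into one link in Step 3 are consecutive.

Cut the edges at the circle. For each link, bring the ends of its edges together into one boundary vertex. Make the end of each stub a boundary vertex too; it is loose. Finally erase the edges added in Step 1, and regard the crossings in $P$ as crossings again.

Each vertex of $V_P$ has the same degree as in $G$. Two edges ending at the same boundary vertex come from edges of $G$ with a common end in $S$, so they do not cross and their other ends are distinct. Hence we have a patch.
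\end{proof}

\subsection{Applying $\Gamma$ to prove Theorem \ref{th7}}\label{sec43}

\begin{proof}[\bf Proof of Proposition \ref{main}]
Fix a 1-planar drawing of $G$. We use induction on $|S|$, and may assume that $\A\ne\emptyset$. By Theorem \ref{th24}, every member of $\A$ has a neighbor in $S$. We use the notation of Subsection \ref{sec42}, with $\lambda=2$.

\medskip\noindent
{\bf Case 1.} Some piece $P$, of $A\in\A$ say, has two faces which contain vertices of $S\cup X$.

For $B\in\A\setminus\{A\}$, the edges belonging to $B$ form a connected set of points disjoint from $P$. So these edges and $N(B)$ lie in one face of $P$. Every mixed crossing is on an edge belonging to some such $B$. Hence both of the given faces contain vertices of $S$.

Let $S_1$ be the set of vertices of $S$ in one of these faces, and let $S_2=S\setminus S_1$. Both sets are nonempty, and every $B\in\A\setminus\{A\}$ is a component of $G\bs S_1$ or of $G\bs S_2$. By induction, the left side of (\ref{star}) is at most
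\[
22+24(|S_1|-1)+24(|S_2|-1)<24(|S|-1).
\]

\noindent
{\bf Case 2.} For every piece $P$, the set $S\cup X$ lies in one face of $P$.

Now Lemma \ref{piecepatch} applies to every piece. Since $|V_P|\le 21$, Proposition \ref{patch} gives $\ell(P)\ge3$. By Proposition \ref{euler}, it suffices to show that $w(A)\ge 23-|A|$ for every $A\in\A$. We do this in two claims.

\begin{claim}
If $A$ has at least two pieces, then $w(A)\ge 24-|A|$.
\end{claim}

We apply Lemma \ref{charge} and Proposition \ref{patch} to a piece $P$. If $\ell(P)\ge7$, then $h(P)>37$. If $4\le \ell(P)\le 6$, then $h(P)>21$ and $|V_P|\ge17$. If $\ell(P)=3$, then $h(P)\ge16$ and $|V_P|\ge 21$. In all cases $h(P)-24+|V_P|\ge12$. Summing over the pieces of $A$ proves the claim.

\begin{claim}
If $A$ has only one piece $P$, then $w(A)\ge 23-|A|$.
\end{claim}

Put $k=|A|$, which is odd. We must show that $h(P)\ge 47-k$. We use Lemma \ref{charge} and Proposition \ref{patch} throughout.

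Let $k=21$. If $\ell(P)\ge5$, then $h(P)>26$. If $\ell(P)\in\{3,4\}$, then $c(P)\ge2$ by Lemma \ref{loose}, so $h(P)\ge 2\cdot12+2=26$.

If $k=19$, then $\ell(P)\ge5$, and the even number $h(P)$ is at least 28. If $k=17$, then $\ell(P)\ge6$ and $h(P)\ge32$. If $k\le 15$, then $\ell(P)\ge7$ and $h(P)\ge38$, which is enough when $k\ge9$.

Finally let $k\le7$, and put $r=|N(A)|$. By Lemma \ref{ports}(b) we have $h(P)\ge 28+4r$, so it suffices to show that $4r\ge 19-k$. For $k=1$ and $k=3$ this follows from $r\ge 8-k$. For $k=5$ and $k=7$, count the edges belonging to $A$:
\[
7k-|E(A)|\le 4(k+r)-8 .
\]
If $k=5$, then $|E(A)|\le10$ and so $r\ge4$. If $k=7$, then $|E(A)|\le 20$ and so $r\ge3$. This proves the claim, and hence the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th7}]
Let $\emptyset\ne S\subseteq V(G)$, and let $\A$ consist of all odd components of $G\bs S$ with at most 21 vertices. Every other odd component has at least 23 vertices. By (\ref{star}),
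\[
23\,\odd(G\bs S)\le n-|S|+\sum_{A\in\A}(23-|A|)\le n+23|S|-24 .
\]
Thus $\odd(G\bs S)-|S|\le\frac{n-24}{23}$. Including $S=\emptyset$, Lemma \ref{TB} gives
\[
n-2\nu(G)\le\max\Big\{\odd(G),\ \frac{n-24}{23}\Big\},
\]
which is the first assertion.

Suppose that $b=\odd(G)>\frac{n-24}{23}$. As $n\equiv b\pmod 2$, we have $n\le 23b+22$. If $G$ is connected, then $b\le1$ and $n\le45$. In general $n\ge 25b$ by Theorem \ref{th24}, so $b\le 11$ and $n\le 275$. This proves the second assertion.

For the last assertion we need a graph of order 26. Take the plane graph with vertices $v$, $v'$ and $a_i,b_i,c_i,d_i,e_i,f_i$ $(i\in\mathbb Z_4)$ whose faces are the triangles $a_ib_ic_i$, $d_ie_if_i$ and the quadrilaterals
\[
va_ib_ia_{i+1},\quad a_{i+1}b_id_ic_{i+1},\quad b_ic_ie_id_i,\quad d_ic_{i+1}e_{i+1}f_i,\quad f_ie_{i+1}f_{i+1}v' .
\]
Add both diagonals in every quadrilateral. The result is simple and 1-planar. The vertices $v$ and $v'$ have degree 8. Every other vertex is on one triangle and three quadrilaterals, so it has degree 7.

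Now let $n\ge529$. Write $n=24+23d+2j$ with integers $d$ and $0\le j\le 22$. Then $d\ge21$, so $j\le d+1$. Glue $j$ copies of this graph and $d+1-j$ copies of the 24-vertex graph of Theorem \ref{th24} at a vertex. The resulting graph has order $n$ and minimum degree 7, and deleting the common vertex leaves $d+1$ odd components. By Lemma \ref{TB}, its matchings have size at most
\[
\frac{n-d}{2}=\frac{11n+12}{23}+\frac{j}{23}=\Big\lceil\frac{11n+12}{23}\Big\rceil. \qedhere
\]
\end{proof}

\section{The proofs of Theorems \ref{thcon} and \ref{th6}}\label{sec5}

\subsection{Lower bounds for 5-connected and 6-connected graphs}

Let $G$ be a $\kappa$-connected 1-planar graph, where $\kappa\in\{5,6\}$. If $G\bs S$ has at most one component, then $\odd(G\bs S)-|S|\le1$. So let $S$ be a vertex cut, and apply Subsection \ref{sec42} to the family $\A$ of all components of $G\bs S$.

For a piece $P$ of $A$, the neighbors of $V_P$ outside $V_P$ separate $V_P$ from the other components. Likewise $N(A)$ is a vertex cut. By Lemma \ref{ports}(b),
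\begin{equation}\label{kappa}
\ell(P)\ge\kappa\qquad\text{and}\qquad\sum_{P\text{ a piece of }A}e(P)\ge|N(A)|\ge\kappa .
\end{equation}
In particular, Proposition \ref{euler} applies.

\begin{proof}[\bf Proof of Theorem \ref{thcon}(a)]
Take $\lambda=2$. By Lemma \ref{charge} and (\ref{kappa}), we have $h(P)-24\ge4e(P)$ for every piece, and so $w(A)\ge24$ for every $A\in\A$. Proposition \ref{euler} gives $|\A|\le|S|-2$. By Lemma \ref{TB}, $n-2\nu(G)\le1$.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{thcon}(b)]
Take $\lambda=3/2$, and subtract 2 from the charge of each external port. Then a link has charge 10, a flanked stub at least $3/2$, and an unflanked stub at least 6. Since $\ell(P)\ge5$, Lemma \ref{ports}(a) shows that the reduced charge of $P$ is at least
\[
5\cdot 6,\qquad 10+2\cdot\tfrac32+2\cdot6,\qquad 2\cdot 10+3\cdot\tfrac32,\qquad 3\cdot10
\]
when $c(P)=0$, $c(P)=1$, $c(P)=2$ and $c(P)\ge3$, respectively. All four numbers exceed 24. Hence $h(P)-24\ge2e(P)$, and $w(A)\ge10$ for every $A\in\A$ by (\ref{kappa}).

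We return to the original charges and improve this for $|A|\in\{1,3\}$. Suppose first that $A$ has only one piece $P$. Then $e(P)\ge5$. The external ports have total charge at least $5\cdot9$ if $c(P)=0$, at least $12+2\cdot6+2\cdot9$ if $c(P)=1$, and at least $2\cdot12+3\cdot6$ if $c(P)\ge2$. So $w(A)\ge 42-24=18$. Suppose next that $|A|=3$ and $A$ has at least two pieces. Every vertex of $A$ has at least three neighbors in $S$, so $e(P)\ge3$ for each piece, and $w(A)\ge12$.

Thus $w(A)\ge3(7-|A|)$ for every odd component and $w(A)\ge0$ for every even one. By Proposition \ref{euler},
\[
7\,\odd(G\bs S)\le n-|S|+8|S|-16 .
\]
Lemma \ref{TB} now gives $\nu(G)\ge\min\{\lfloor\frac n2\rfloor,\frac{3n+8}{7}\}$. For $n\ge22$ the minimum is $\frac{3n+8}{7}$.
\end{proof}

\subsection{Extremal 5-connected graphs}

\begin{proof}[\bf Proof of the equality case in Theorem \ref{thcon}(b)]
Let $m\ge2$. We draw a graph on the cylinder $(\mathbb R/12\mathbb Z)\times[0,2m]$. For $0\le i\le 2m$, let $C_i$ be the 6-cycle along the circle at height $i$ with vertices $s_{i,a}=(a,i)$, where $a\in\mathbb Z_{12}$ and $a\equiv i\pmod2$. For $0\le i<2m$ and each $a\in\mathbb Z_{12}$ not divisible by 3, add the vertex $t_{i,a}=(a,i+\frac12)$. Join it by straight segments to the five vertices of $C_i\cup C_{i+1}$ whose second index is in $\{a-2,\dots,a+2\}$.

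Within the band between $C_i$ and $C_{i+1}$ we omit the first index. The band has the symmetries $a\mapsto-a$ and $a\mapsto a+3$; the latter exchanges its two cycles. Among the edges going to the cycle with even indices, the crossing pairs are
\[
\{t_1s_2,\ t_2s_0\},\qquad\{t_2s_4,\ t_4s_2\},\qquad\{t_4s_6,\ t_5s_4\}
\]
and their translates by 6. So the drawing is 1-planar.

Close both ends of the cylinder by discs. Through these discs, fold each of $C_0$ and $C_{2m}$ into a path on four vertices, by identifying $s_a$ with $s_{-a}$ and merging the parallel cycle edges. No $t_a$ is adjacent to two identified vertices, because $a\notin\{0,6\}$. So we obtain a simple 1-planar graph $G_m$. It has $12m+2$ vertices $s_{i,a}$ and $16m$ vertices $t_{i,a}$, so $n=28m+2$. The vertices $t_{i,a}$ are independent, and therefore
\[
\nu(G_m)\le12m+2=\frac{3n+8}{7}.
\]

It remains to show that $G_m$ is 5-connected. If $|i-j|=1$ and $C_j$ is not folded, then each vertex of $C_i$ is joined to $C_j$ by five paths which share only their first vertex. By symmetry it suffices to list them for $s_0$ and $s_2$:
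\[
\begin{array}{lllll}
s_0t_1s_1,& s_0t_2s_3,& s_0t_{-1}s_{-1},& s_0t_{-2}s_{-3},& s_0s_2t_4s_5;\\[2pt]
s_2t_1s_1,& s_2t_2s_3,& s_2t_4s_5,& s_2s_4t_5s_7,& s_2s_0t_{-1}s_{-1}.
\end{array}
\]
If $C_i$ is folded, only the symmetries $a\mapsto\pm a$ and $a\mapsto\pm a+6$ are needed. No image of $\{s_0,s_2,s_4\}$ under these contains two identified vertices, so the paths are still valid.

Let $Z$ be a set of at most four vertices. One of $C_1,C_2,C_3$, say $C_j$, has at most one vertex in $Z$, and so $C_j\bs Z$ is connected. By the paths above, every $s_{i,a}\notin Z$ can reach $C_j\bs Z$ in $G_m\bs Z$, moving one cycle at a time. Every $t_{i,a}\notin Z$ has a neighbor outside $Z$. Hence $G_m\bs Z$ is connected.
\end{proof}

\subsection{Minimum degree 6}

We use the fact that simple 1-planar graphs with $4n-8$ edges exist for $n=8$ and for every $n\ge10$, and that they have minimum degree 6 (see \cite{Su}). Let $O_n$ be one such graph of order $n$.

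\begin{proof}[\bf Proof of Theorem \ref{th6}]
Let $\emptyset\ne S\subseteq V(G)$. Glue five copies of $O_8$ to $G$ at a vertex of $S$. The resulting graph $G'$ has minimum degree 6 and $n+35$ vertices, and $\odd(G'\bs S)=\odd(G\bs S)+5$. Theorem \ref{thHOD} and Lemma \ref{TB}, applied to $G'$, give
\[
\odd(G\bs S)-|S|\le\frac{(n+35)-8}{7}-5=\frac{n-8}{7}.
\]
For $S=\emptyset$, put $b=\odd(G)$. If $b\ge2$, then $n\ge11b\ge7b+8$ by Lemma \ref{nine}. Hence $n-2\nu(G)\le\max\{1,\frac{n-8}{7}\}$, which is the first assertion.

Let $n\ge14$. Then $\lfloor\frac n2\rfloor\ge\frac{3n+4}{7}$. Write $n=8+7d+2j$ with $d\ge0$ and $0\le j\le6$. Gluing $O_{8+2j}$ and $d$ copies of $O_8$ at a vertex gives a graph of order $n$ and minimum degree 6 whose matchings have size at most $\frac{n-d}{2}=\lceil\frac{3n+4}{7}\rceil$. Finally, $\nu(O_{13})\le6<\frac{43}{7}$.
\end{proof}

\section{Further study}\label{sec6}

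We do not claim that the numbers 276 and 529 in Theorem \ref{th7} are best possible. By that theorem, a graph can violate the bound $\frac{11n+12}{23}$ only if it has more than $\frac{n-24}{23}$ odd components, and every such graph does violate it. So the least $N$ for which the bound holds whenever $n\ge N$ is determined by the answer to the following question.

\begin{prob}
For which $n$ is there a simple 1-planar graph of order $n$ and minimum degree 7?
\end{prob}

The extremal graphs for Theorems \ref{th7} and \ref{th6} have a cut vertex, while those for Theorem \ref{thcon}(b) have minimum degree 5.

\begin{prob}
Find the tight lower bounds on $\nu(G)$ for $\kappa$-connected 1-planar graphs with minimum degree $\delta$, where $3\le\kappa\le5$ and $\delta\in\{6,7\}$.
\end{prob}

Theorem \ref{thcon}(a) shows that 6-connected 1-planar graphs are 1-tough, which is a necessary condition for having a Hamiltonian cycle. Our method does not decide whether they are all Hamiltonian (see \cite{B5,FH,ZHO}).

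\end{document}
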